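\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amsfonts}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\cN{\mathcal{N}}
\def\wt{\operatorname{wt}}
\def\diag{\operatorname{diag}}

\begin{document}
\title{Electromagnetic form factors and the softest Compton amplitudes
for massive fields of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A massive particle of spin $j$ has $2j+1$ on-shell electromagnetic form
factors. For every $j\geq 3/2$ and every choice of them, we determine exactly
the smallest fixed-angle high-energy growth of the tree-level Compton amplitude
that local contact terms can achieve. We also give a closed spinor formula
that attains it. The growth is $E^{4j}$, $E^{4j-2}$ or $E^{4j-3}$, according to
explicit conditions on the form factors. For half-integral spin the optimum is
$E^{4j-2}$, and the minimal coupling reaches it. For integral spin $j\geq2$ the
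minimal coupling is not optimal. The optimum is then $E^{4j-3}$, and we find
all couplings that reach it. The simplest has gyromagnetic ratio $g=2/j$. No
lagrangian, parity invariance or bound on the number of derivatives is assumed.
\end{abstract}
\maketitle

\section{Introduction}

Spinor variables allow one to study the interactions of massive particles
without choosing a lagrangian. Chen and Savvidy \cite{CS} wrote the little
group generators as differential operators in the spinors, and constructed the
three-particle amplitudes of a photon with fermions of spin $1/2$ and $3/2$.
Arkani-Hamed, Huang and Huang \cite{AHH} classified three-particle amplitudes
for all masses and spins. Among the photon couplings they singled out one,
called minimal, by its high-energy limit.

The form factors remain free parameters at three points, and the first process
that tests them at real momenta is Compton scattering. For $j\leq1$ the minimal
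coupling gives a Compton amplitude that stays bounded at high energy. For $j>1$
the simplest expression has a spurious pole, whose removal introduces growing
terms and leaves contact terms undetermined \cite{AHH}. Chung, Huang, Kim and
Lee \cite{CHKL} constructed local amplitudes for all spins, with a quoted
scaling $O(m^{1-6j})$. They asked whether minimal coupling still gives the best
behaviour, and noted that the removal of the spurious pole can spoil this.
Chiodaroli, Johansson and Pichini \cite{CJP} obtained a compact spin $3/2$
amplitude and judged it implausible that contact terms could improve it.
Cangemi et al.\ \cite{Cangemi} gave closed formulas for minimal coupling at all
spins. Recursive constructions for spin $3/2$ appear in \cite{Ema,CLM}. Alviani
and Falkowski \cite{AF} found the softest amplitudes for $j\leq1$, to first
order in the anomalous multipoles. On the lagrangian side, Porrati and Rahman
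\cite{PR} argued for a maximal cutoff $m\,e^{-1/(2j-1)}$, which corresponds to
a growth $e^2(E/m)^{4j-2}$. To our knowledge, the optimal growth for general
spin and form factors has not been determined.

We determine it here. Put $n=2j$. The form factors are complex numbers
$f_0,\dots,f_n$, not all zero, defined in Eq.~(\ref{three}) below. The minimal
coupling has only $f_n\neq0$. Set
\be
W_r=\binom nr|f_r|^2 ,\qquad W_r=0\quad\hbox{for } r<0 \hbox{ or } r>n .
\ee
We call the form factors \emph{balanced} if $n$ is even and $W_r=W_{n+2-r}$ for
all $r$. This forces $f_0=f_1=0$. Let $d(f)$ be the smallest exponent for which
some local Compton amplitude with these form factors is $O(E^{d})$ at generic
fixed angle, for all polarizations. For every $j\geq3/2$ we prove
\be\label{main}
d(f)=\begin{cases}
4j & \hbox{if } f_0\neq0,\\
4j-3 & \hbox{if the form factors are balanced},\\
4j-2 & \hbox{otherwise.}
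\end{cases}
\ee
The strategy of optimizing over all on-shell vertices and contact terms is that
of Bonifacio and Hinterbichler \cite{BH}, who applied it to other processes.
Our lower bounds rest on a tree-level version of the superconvergence relations
of \cite{AFRF}.

In Section \ref{dirac} we set up the spinor identities for the Dirac field.
Section \ref{low} treats spins $3/2$ and $2$, where fermions and bosons first
behave differently. In Section \ref{general} we construct amplitudes with the
growth (\ref{main}) for any spin. In Section \ref{lower} we prove that they
cannot be improved.

\section{Massive Dirac field and two photons}\label{dirac}

We set $m=1$. A vector $v$ is a $2\times2$ matrix with $\det v=v^2$, and
$\bar v$ is its adjugate. A photon has $k=|k\ra[k|$ and $\bar k=|k]\la k|$,
where
\be
|k\ra=(\lambda_1,\lambda_2)^T,\quad \la k|=(\lambda_2,-\lambda_1),\quad
[k|=(\tilde\lambda_1,\tilde\lambda_2),\quad
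|k]=(\tilde\lambda_2,-\tilde\lambda_1)^T .
\ee
The massive particle enters with momentum $p_1$ and leaves with $p_2$. Its spin
states are labelled by a column $\xi$ and a row $\eta$:
\be
|1\ra=\sqrt{p_1}\,\xi,\quad |1]=\sqrt{\bar p_1}\,\xi,\quad
\la2|=\eta\sqrt{\bar p_2},\quad [2|=\eta\sqrt{p_2}.
\ee
The Dirac equations are $p_1|1]=|1\ra$, $\bar p_1|1\ra=|1]$, $\la2|p_2=[2|$ and
$[2|\bar p_2=\la2|$. An amplitude for spin $j$ is homogeneous of degree $n$ in
$\xi$ and in $\eta$, and its coefficients give all the helicity structures. We
write
\be
a=\la21\ra,\qquad b=[21].
\ee

The amplitudes for a Dirac particle to absorb a photon of helicity $\pm1$ are
\be
M_3^+=x\,(f_1a+f_0b),\quad M_3^-=\tilde x\,(f_1^*b+f_0^*a),\qquad
x=\frac{\la\rho|p_1|k]}{\la\rho k\ra},\quad
\tilde x=\frac{\la k|p_1|\rho]}{[k\rho]},
\ee
where $\rho$ is a reference spinor. Hermiticity relates the two amplitudes,
since conjugation exchanges $a$ with $b$ and reverses the photon helicity.

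Now take two incoming photons, with $p_2=p_1+k_3+k_4$. Define $P=p_1+k_3$,
$P'=p_1+k_4$ and
\be
\sigma=P^2-1=s-1,\qquad \sigma'=P'^2-1=u-1,\qquad
t=\la43\ra[34]=-\sigma-\sigma' .
\ee
We shall use the invariants
\begin{gather}
U=[2|\bar P|1\ra,\quad V=\la2|P|1],\quad
U'=\la2|P'|1],\quad V'=[2|\bar P'|1\ra,\quad w=\la4|p_1|3],\nonumber\\
A=[23]\la41\ra,\quad B=\la24\ra[31],\quad N=A+B,\quad
K=[24][31],\quad K'=[23][41].
\end{gather}
Since $P+P'=p_1+p_2$, the Dirac equations give
\be\label{shift}
U'=a+b-V=U-\delta,\qquad V'=a+b-U=V-\delta,\qquad \delta\equiv U+V-a-b .
\ee
For a polynomial $F(a,b,U,V)$ we put $F'=F(a,b,U',V')$. By (\ref{shift}) the
divided difference
\be
DF=\frac{F-F'}{\delta}
\ee
is again a polynomial. Divided differences of powers are the symmetric
polynomials used for minimal coupling in \cite{Cangemi}.

With $X=UV-ab$, the following identities hold for arbitrary kinematics:
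\begin{gather}
wU=N+\sigma A,\qquad wU'=N+\sigma'B,\label{id1}\\
[34]X=\delta K-\sigma aK',\qquad [34]X'=\delta K'+\sigma'aK,\label{id2}\\
[34]\delta=-\sigma K'-\sigma'K .\label{id3}
\end{gather}
Equations (\ref{id1}) also appear in \cite{AF}. For the first, place $\bar P$
between the rows $[2|,[3|$ and the columns $|1\ra,|4\ra$, and take the
determinant. This gives $wU-B=(1+\sigma)A$. For the second, place $P'$ between
$\la2|,\la4|$ and $|1],|3]$.

To prove (\ref{id2}) we use
\be\label{aux}
(1+\sigma)ab-UV=\la24\ra\la31\ra K,\qquad
[34]\la24\ra\la31\ra=\sigma a-\delta,\qquad K-K'=[34]\,b .
\ee
The first relation is the determinant formed from the rows $\la2|$ and
$[2|\bar P=\la2|-[24]\la4|$, and the columns $|1\ra$ and
$P|1]=|1\ra+|3\ra[31]$. The second is the expansion of
$-\la2|(p_2-P)(\bar P-\bar p_1)|1\ra$. The third is the Schouten identity.
Together they give the first equation in (\ref{id2}), and
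$3\leftrightarrow4$ gives the second. Subtracting these two equations and using
$X-X'=(a+b)\delta$ gives (\ref{id3}).

We next compute the residues. At $\sigma=0$ the sum over the intermediate state
$I$ gives $|I\ra\la I|=|I][I|=1$, $|I\ra[I|=P$ and $|I]\la I|=\bar P$. A factor
from the first vertex and a factor from the second therefore contract as
\be\label{rule}
(a,a)\to a,\qquad (b,b)\to b,\qquad (a,b)\to U,\qquad (b,a)\to V .
\ee
At $\sigma'=0$ the last two rules become $(a,b)\to V'$ and $(b,a)\to U'$. Take
each photon as the reference for the other. Then $x_3\tilde x_4=-w^2/t$ and
$x_3x_4=[34]^2/t$ on both poles. The second formula uses
$\la4|P|3]\la3|P|4]=-t$ at $\sigma=0$, and its image at $\sigma'=0$.

By a \emph{local Compton amplitude} we mean $M=\cN/(\sigma\sigma')$, where $\cN$
is a Lorentz invariant polynomial in the spinors and momenta, with the correct
little group weights and these residues. Thus only the particle itself is
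exchanged, and arbitrary contact terms are allowed. Up to a constant
normalization of each helicity configuration, the residue conditions are
\be\label{poles}
\cN^{+-}=\begin{cases}w^2\Phi&(\sigma=0)\\ w^2\Phi'&(\sigma'=0)\end{cases},
\qquad
\cN^{++}=\begin{cases}[34]^2\Psi&(\sigma=0)\\ [34]^2\Psi'&(\sigma'=0)\end{cases}.
\ee
For the Dirac field, (\ref{rule}) gives
$\Phi=|f_1|^2U+f_1f_0^*a+f_0f_1^*b+|f_0|^2V$ and
$\Psi=f_1^2a+f_0f_1(U+V)+f_0^2b$.

The identities above imply
\be\label{onpole}
N=wU\quad(\sigma=0);\qquad
N=wU',\quad \sigma A=w\delta,\quad \sigma K'=-[34]\delta\quad(\sigma'=0).
\ee
Hence, for any polynomials $\Phi$ and $\Psi$, the conditions (\ref{poles}) are
solved by
\be\label{basic}
\cN^{+-}=w\,(w\Phi-\sigma A\,D\Phi),\qquad
\cN^{++}=[34]\big([34]\Psi+\sigma K'D\Psi\big).
\ee
For $f_0=0$ and $f_1=1$ these are the QED numerators $wN$ and $[34]^2a$.

To measure the growth we use the center of mass frame, with $E=\sqrt s$:
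\begin{gather}
p_1=\diag(E^{-1},E),\qquad |3\ra=[3|^T=\sqrt{E-E^{-1}}\,(1,0)^T,\qquad
\xi=\zeta,\nonumber\\
p_2=Rp_1R^{-1},\qquad |4\ra=-[4|^T=R|3\ra,\qquad \eta=\chi R^{-1}.\label{cm}
\end{gather}
Here $R\in SO(2)$ rotates by half the scattering angle $\theta$, and
$\zeta,\chi$ are the helicity wave functions. A numerator $\cN$ becomes a
Laurent polynomial in $E$, whose coefficients are polynomials in $\zeta,\chi$
and the entries of $R$. We call its highest power of $E$ the degree, $\deg\cN$.
At generic angle $M$ grows as $E^{\deg\cN-4}$. The coefficients are bounded in
$\theta$, and a change of frame acts unitarily on the spin states. Therefore
\be\label{uniform}
|\cN|\leq {\rm const}\cdot s^{(\deg\cN)/2}
\ee
for all physical momenta and all unit $\xi,\eta$, in any frame.

Every spinor bracket has degree at most one. Each of
$\sigma,\sigma',w,U,V,U',V',\delta,A,N,K,K'$ has degree at most two. We
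therefore give polynomials in $a,b,U,V$ the weight defined by $\wt a=\wt b=1$
and $\wt U=\wt V=2$, so that $\deg F\leq\wt F$. At highest weight the prime acts
as $(U,V)\to(-V,-U)$. It follows that
\be\label{drop}
\wt DF\leq\begin{cases}
\wt F-2&\hbox{always},\\
\wt F-3&\hbox{if the top-weight part of $F$ is fixed by }(U,V)\to(-V,-U).
\end{cases}
\ee

\section{Massive spin $3/2$ and spin $2$ fields in spinor form}\label{low}

For any spin, the most general three-particle amplitudes compatible with
hermiticity are \cite{AHH}
\be\label{three}
M_3^+=x\sum_{r=0}^n\binom nr f_r\,a^rb^{n-r},\qquad
M_3^-=\tilde x\sum_{r=0}^n\binom nr f_r^*\,b^ra^{n-r}.
\ee
This is Eq.~(2.1) of \cite{AF} in a monomial basis. The charge is proportional
to $\sum_r\binom nr f_r$, and it may vanish.

For spin $3/2$ there are four structures, whereas six are listed in \cite{CS}.
The two extra ones contain the factor
$\la2|k|1][2|\bar k|1\ra=-(a-b)^2$, so they are combinations of the other four.

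Each sum in (\ref{three}) is a symmetric tensor with $n$ slots. Each slot holds
$a$ or $b$, and the coefficient depends only on the number of each kind. The
sum over intermediate states contracts the slots one by one according to
(\ref{rule}). The conditions (\ref{poles}) therefore hold with
\be\label{PhiPsi}
\begin{pmatrix}\Phi\\ \Psi\end{pmatrix}
=\sum_{\alpha+\beta+r+q=n}\frac{n!}{\alpha!\,\beta!\,r!\,q!}
\begin{pmatrix}f_{r+\alpha}\,f^*_{r+\beta}\\ f_{\alpha+r}\,f_{\alpha+q}\end{pmatrix}
a^\alpha b^\beta U^rV^q .
\ee
The monomial shown has weight $2n-\alpha-\beta$, and $\Psi$ is symmetric in $U$
and $V$.

The solution (\ref{basic}) is usually not the softest one. When $\Phi=U^2Q$
with $Q$ a polynomial, we can replace $wU$, of degree up to four, by $N$, of
degree two. By (\ref{onpole}),
\be\label{improved}
\cN^{+-}=N\,(NQ-\sigma AU'DQ)
\ee
also satisfies (\ref{poles}). For minimal coupling at spin $3/2$ we have $Q=U$,
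and so
\be\label{spin32}
M^{+-}=\frac{N^2U}{\sigma\sigma'}-\frac{NAU'}{\sigma'}
=\frac Nw\left(\frac{N^2}{\sigma\sigma'}-AB\right)=O(E^4).
\ee
This reproduces the amplitude of \cite{CJP}.

For minimal coupling at spin $2$, the same formula with $Q=U^2$ gives $O(E^6)$.
Consider instead $M_3^+=x\,a^3b$, that is, only $f_3=1/4$. Then
$\Phi=U^2(UV+3ab)/4$ and $\Psi=a^2(ab+3UV)/4$. Since $D(UV)=a+b$ has weight one
instead of two, we obtain
\begin{align}
M^{+-}&=\frac{N^2(UV+3ab)}{4\sigma\sigma'}-\frac{(a+b)NAU'}{4\sigma'}=O(E^5),
\nonumber\\
M^{++}&=\frac{[34]^2a^2(ab+3UV)}{4\sigma\sigma'}
+\frac{3[34]K'a^2(a+b)}{4\sigma'}=O(E^4).\label{spin2}
\end{align}
Section \ref{lower} shows that no contact term brings the minimal spin $2$
amplitude below $E^6$. The coupling $x\,a^3b$ is therefore strictly softer.

\section{Spinor form of the amplitudes for general spin}\label{general}

From now on $n\geq3$. It is enough to construct $\cN^{+-}$ and $\cN^{++}$. The
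other two helicity configurations follow from $3\leftrightarrow4$ and from
conjugation. These operations preserve the degree bounds of all our building
blocks. Bose symmetry and hermiticity can therefore be imposed by averaging,
without changing the residues or the bounds.

We expand $\Phi=\Phi_0+a\Phi_a+b\Phi_b+\cdots$ in powers of $a$ and $b$, and
similarly for $\Psi$. From (\ref{PhiPsi}),
\begin{align}
\Phi_0&=\sum_r W_r\,U^rV^{n-r},&
\Phi_b&=n\sum_r\binom{n-1}r f_rf^*_{r+1}U^rV^{n-1-r},\nonumber\\
\Psi_0&=\sum_r\binom nr f_rf_{n-r}U^rV^{n-r},&
\Psi_b&=n\sum_r\binom{n-1}r f_rf_{n-1-r}U^rV^{n-1-r},\label{expand}\\
&&\Psi_a&=n\sum_r\binom{n-1}r f_{r+1}f_{n-r}U^rV^{n-1-r}.\nonumber
\end{align}
We also write $\partial=\partial_U+\partial_V$.

For opposite helicities, decompose $\Phi=Q_0+UQ_1+U^2Q_2$ with $Q_0$ and $Q_1$
independent of $U$. We take
\be\label{Npm}
\cN^{+-}=w\,(wQ_0-\sigma A\,DQ_0)+N\,(wQ_1-\sigma A\,DQ_1)
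+N\,(NQ_2-\sigma AU'DQ_2).
\ee
It satisfies (\ref{poles}) by (\ref{onpole}), and
\be
\deg\cN^{+-}\leq\max\{\wt Q_0+4,\ \wt Q_1+4,\ \wt Q_2+4,\ \wt DQ_2+8\}.
\ee
In general $\wt Q_i\leq2n-2i$, so the degree is at most $2n+4$. If $f_0=0$,
every term of $Q_0$ has $\alpha,\beta\geq1$, and the degree is at most $2n+2$.

Suppose the form factors are balanced. Then $f_0=f_1=0$, so the terms of $Q_0$
have $\alpha,\beta\geq2$ and those of $Q_1$ have $\alpha,\beta\geq1$. All three
$Q_i$ have weight at most $2n-4$. The top-weight part of $Q_2$ is
$\sum_rW_rU^{r-2}V^{n-r}$, which balance makes invariant under
$(U,V)\to(-V,-U)$. Hence $\wt DQ_2\leq2n-7$ by (\ref{drop}), and the degree is
at most $2n+1$.

For equal helicities we add one contact term to (\ref{basic}):
\be\label{Npp}
\cN^{++}=[34]^2\Psi+\sigma K'[34]\,D\Psi-\sigma\sigma' aKK'H .
\ee
The polynomial $H(a,b,U,V)$ is chosen below. By (\ref{id2}), for any polynomial
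$F$ the same numerator can be written as
\be
\cN^{++}=[34]^2(\Psi-XF)+[34]\delta KF
+\sigma K'[34]\,(D\Psi-aF-X'H)+\sigma\delta K'^2H .
\ee
Consequently
\be\label{degpp}
\deg\cN^{++}\leq\max\{\wt(\Psi-XF)+2,\ \wt F+5,\
\wt(D\Psi-aF-X'H)+5,\ \wt H+8\}.
\ee
Both $X$ and $X'$ have top-weight part $UV$. There are three cases.

If $f_0\neq0$, take $F=H=0$. The degree is at most $2n+3$.

If $f_0=0$, then $UV$ divides $\Psi_0$. It therefore divides the weight $2n-2$
part of $D\Psi$, which is $[\Psi_0(U,V)-\Psi_0(-V,-U)]/(U+V)$. Let $H$ be the
quotient by $UV$, and take $F=0$. Then $\wt H\leq2n-6$ and
$\wt(D\Psi-X'H)\leq2n-3$, so the degree is at most $2n+2$.

If the form factors are balanced, we make a better choice. Now $(UV)^2$ divides
$\Psi_0$, and $UV$ divides $\Psi_a$ and $\Psi_b$. Take $F=\Psi_0/(UV)$. Since
$\Psi_0$ is symmetric and $n$ is even, $\wt D\Psi\leq2n-3$. The weight $2n-3$
part of $D\Psi-aF$ is
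\be
\frac{2a\Psi_a+2b\Psi_b+(a+b)\,\partial\Psi_0}{U+V}-aF .
\ee
This polynomial is divisible by $UV$, and we let $H$ be the quotient. The four
weights in (\ref{degpp}) are then at most $2n-1$, $2n-4$, $2n-4$ and $2n-7$.
The degree is at most $2n+1$.

Subtracting four from these degrees shows that (\ref{Npm}) and (\ref{Npp})
grow no faster than stated in (\ref{main}).

\section{Lower bounds for general spin}\label{lower}

Now let $\cN$ be the numerator of an arbitrary local Compton amplitude. We
isolate components in which any contact term would grow too fast. For this we
use the Breit frame. Let $y>1$, $\kappa=y-y^{-1}$, $C=\cosh\vartheta$ and
$S=\sinh\vartheta$, and put
\begin{gather}
p_1=\diag(y^{-1},y),\qquad p_2=\diag(y,y^{-1}),\nonumber\\
|3\ra=[3|^T=\sqrt\kappa\,(C,S)^T,\qquad
|4\ra=-[4|^T=\sqrt\kappa\,(S,C)^T .\label{breit}
\end{gather}
For real $\vartheta$ these momenta are physical, with $t=-\kappa^2$ and
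$s=y^2C^2-y^{-2}S^2$. The poles $\sigma=0$ and $\sigma'=0$ lie at
\be
S^2=-\frac{y^2}{1+y^2}\qquad\hbox{and}\qquad S^2=-\frac1{1+y^2}
\ee
respectively. At both, $C$ and $S$ are nonzero.

We choose the spin states $\xi=(1,\epsilon)^T$ and $\eta=(-y^2\epsilon,1)$.
Then $a=0$ and $b=(y^{-1}-y^3)\epsilon$. At $\epsilon=0$,
\be\label{values}
N=\kappa^2C^2,\quad [34]=-\kappa,\quad (U,V)=\kappa CS\,(-y^{-1},y),\quad
(U',V')=(-V,-U).
\ee
Expand $\cN=\sum_i\epsilon^i\cN_i$. Let $h=2$ for helicities $+-$ and $h=0$ for
$++$. For $i=0,1$, locality gives the familiar half-angle factors
\be\label{half}
\cN_i=C^{\,n-i+h}\,S^{\,n-i-h}\,\pi_i(S^2).
\ee
Here $\pi_i$ is a polynomial whose coefficients depend on $y$ and whose degree
is bounded independently of $y$.

To prove (\ref{half}), extend the photon spinors to all $g\in SL(2,\mathbb C)$
by
\be
|3\ra=\sqrt\kappa\binom{g_{11}}{g_{21}},\quad
|4\ra=\sqrt\kappa\binom{g_{12}}{g_{22}},\quad
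[3|=\sqrt\kappa\,(g_{22},g_{12}),\quad [4|=-\sqrt\kappa\,(g_{21},g_{11}).
\ee
Momentum is conserved for every $g$, and $\cN_i$ is a polynomial in $g$.
Multiplying $g$ on the right by $\diag(z,z^{-1})$ is a little group
transformation of the photons, and multiplies $\cN_i$ by $z^{-2h}$.
Multiplying on the left is a rotation that fixes $p_1$ and $p_2$, and
multiplies $\cN_i$ by $z^{-2(n-i)}$. After averaging over $|z|=1$, we may keep
only the monomials $\prod g_{kl}^{e_{kl}}$ with these weights. They have
$e_{22}-e_{11}=n-i+h$ and $e_{21}-e_{12}=n-i-h$. Setting $g_{11}=g_{22}=C$ and
$g_{12}=g_{21}=S$ gives (\ref{half}). This argument does not use the residue
conditions.

The residues fix two values of $\pi_0$. Put $\Lambda=\Phi/U^2$, so that
$\cN^{+-}$ equals $N^2\Lambda$ and $N^2\Lambda'$ on the two poles. From
(\ref{expand}) and (\ref{values}), for helicities $+-$,
\be\label{two}
\pi_0\big|_{\sigma=0}=\kappa^{n+2}\sum_r(-1)^rW_r\,y^{\,n+2-2r},\qquad
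\pi_0\big|_{\sigma'=0}=\kappa^{n+2}\sum_r(-1)^rW_r\,y^{\,2r-n-2}.
\ee

\emph{The case $f_0\neq0$.} Let $\nu=\deg\cN^{+-}$, and send $y\to\infty$ at
fixed $\vartheta$, so that $s\sim y^2C^2$. By (\ref{uniform}),
$\pi_0(S^2)=O(y^\nu)$ for each real $S\neq0$. Interpolation at finitely many
points shows that every coefficient of $\pi_0$ is $O(y^\nu)$. The pole
$\sigma=0$ lies at $|S^2|<1$, so $\pi_0|_{\sigma=0}=O(y^\nu)$ as well. By
(\ref{two}) this value behaves as $W_0\,y^{2n+4}$. Hence $\nu\geq2n+4$ and
$d(f)\geq4j$.

\emph{Unbalanced form factors.} Suppose $\deg\cN^{+-}<2n+2$, and send
$\vartheta\to\infty$ at fixed $y$. The prefactor in (\ref{half}) already grows
as $s^n$, so (\ref{uniform}) forces $\pi_0$ to be independent of $S$. The two
values in (\ref{two}) then agree for all $y$, which means
\be\label{super}
W_r=(-1)^n\,W_{n+2-r}\qquad\hbox{for all } r .
\ee
For odd $n$ this is impossible, because the $W_r$ are nonnegative and not all
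zero. For even $n$ it is the balance condition. Thus $d(f)\geq4j-2$ for all
unbalanced form factors, and in particular for every fermion.

\emph{Balanced form factors.} Here $n\geq4$ is even. Degrees are integers, so
it remains to exclude the possibility that both $\cN^{+-}$ and $\cN^{++}$ have
degree at most $2n$.

We first show the following. Let $\Delta$ be an invariant polynomial with the
little group weights of a numerator. If $\deg\Delta\leq2n$ and its
$\epsilon^0$ coefficient $\Delta_0$ vanishes identically, then
\be\label{small}
\Delta=o(s^n)\quad\hbox{at fixed $t$, for all spin states.}
\ee
In the frame (\ref{cm}) we have
$\Delta=E^{2n}\Gamma(\theta;\zeta,\chi)+O(E^{2n-1})$, uniformly in $\theta$. At
fixed $t$ the angle tends to zero, so we must show that
$\Gamma(0;\zeta,\chi)=0$. Conservation of angular momentum along the beam gives
\be
\Gamma(0;\zeta,\chi)=\sum_l c_l\,\zeta_1^{\,l}\,\zeta_2^{\,n-l}\,
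\chi_1^{\,l+l_0}\chi_2^{\,n-l-l_0},
\ee
where $l_0$ is fixed by the photon helicities. By (\ref{cm}), the helicity wave
functions are $\zeta=([31],-\la31\ra)/\sqrt\sigma$ and
$\chi=(\la24\ra,[24])/\sqrt\sigma$. The frames (\ref{cm}) and (\ref{breit}) are
related by $SL(2,\mathbb R)$, up to signs of the photon spinors, so we may
evaluate these brackets in the Breit frame. At $\epsilon=0$ they give unit
vectors $\zeta\propto(yC,-S)$ and $\chi\propto(yC,S)$. The limit
$\vartheta\to\infty$ of $\Delta_0/s^n=0$ is therefore
$\sum_l(-1)^lc_l\,y^{2l+l_0}=0$. This holds for all $y>1$, so every $c_l$
vanishes. This proves (\ref{small}).

Now assume that both numerators have degree at most $2n$, and define
\be
\Delta^{+-}=\cN^{+-}-N^2\Lambda_0,\qquad
\Delta^{++}=\cN^{++}-\delta^2K^2\,\frac{\Psi_0}{(UV)^2},
\ee
where $\Lambda_0=\Phi_0/U^2$. Since $f_0=f_1=0$, the subtracted terms are
polynomials, and they have degree at most $2n$. Our spin states have $a=0$, so
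$\delta K=[34]UV$ by (\ref{id2}). We can then treat both cases together, with
$(Z,\Theta)=(N,\Lambda)$ or $([34],\Psi)$. On the two poles $\Delta$ equals
$Z^2(\Theta-\Theta_0)$ and $Z^2(\Theta'-\Theta_0)$. In both cases
$\Theta_0(U,V)=\Theta_0(-V,-U)$, and hence
$\Theta_0(U',V')=\Theta_0(U-b,V-b)$. This gives
\begin{align}
\Delta|_{\sigma=0}&=Z^2\,b\,\Theta_b(U,V)+O(\epsilon^2),\nonumber\\
\Delta|_{\sigma'=0}&=Z^2\,b\,\big[\Theta_b(-V,-U)-\partial\Theta_0(U,V)\big]
+O(\epsilon^2).\label{first}
\end{align}

Apply (\ref{half}) to $\Delta$. Its polynomial $\pi_0$ is constant by
(\ref{uniform}), and it vanishes at $\sigma=0$ by (\ref{first}). So
$\Delta_0=0$, and (\ref{small}) holds. The prefactor of $\pi_1$ grows as
$s^{n-1}$, so $\pi_1$ is constant too. We read off its values on the two poles
from (\ref{first}) and (\ref{values}). Their equality gives
\be\label{second}
\Theta_b(U,V)-\Theta_b(-V,-U)+\partial\Theta_0(U,V)=0
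\ee
at $(U,V)=(-y^{-1},y)$ for all $y>1$. By homogeneity it holds identically.

Take first $\Theta=\Lambda$, and put $T_r=n\binom{n-1}rf_rf^*_{r+1}$. The
coefficient of $U^{r-2}V^{n-1-r}$ in (\ref{second}) is
\be
T_r+T_{n+1-r}+(r-1)W_{r+1}+(n-r)W_r=0,\qquad 2\leq r\leq n-1 .
\ee
If $f_rf_{r+1}=0$, then balance gives $f_{n+2-r}f_{n+1-r}=0$. Both $T$ terms
vanish, and positivity forces $f_r=f_{r+1}=0$. Thus one zero among
$f_2,\dots,f_n$ would make them all zero. Since the coupling is nontrivial, all
of them are nonzero.

Take next $\Theta=\Psi$. Since $f_1=0$, the coefficient of $UV^{n-2}$ in
(\ref{second}) is
\be
n(n-1)\,f_2f_{n-2}=0 .
\ee
Because $2\leq n-2\leq n$, this is a contradiction. Therefore $d(f)\geq4j-3$.
Together with Section \ref{general}, this completes the proof of (\ref{main}).

Equation (\ref{two}) also controls the Regge limit. At generic fixed $t<0$ the
polynomial $\pi_0$ is nonzero, and it is nonconstant unless the form factors
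are balanced. Hence $M^{+-}$ grows at least as $s^{2j-2}$, and at least as
$s^{2j-1}$ in the unbalanced case. When $f_0=0$, the amplitudes of Section
\ref{general} attain these powers. This follows from (\ref{uniform}), since at
fixed $y$ a numerator is a Laurent polynomial in $e^{2\vartheta}$ and so grows
as an integer power of $s$.

\section{Conclusion}

We have extended the spinor construction of electromagnetic amplitudes from
three to four particles, for arbitrary spin and form factors. The amplitudes
(\ref{Npm}) and (\ref{Npp}) are local, and their fixed-angle growth
(\ref{main}) is the smallest possible.

For half-integral spin $j\geq3/2$, no multipoles or contact terms improve on
$E^{4j-2}$. In particular, the spin $3/2$ amplitude (\ref{spin32}) is optimal,
even among non-minimal couplings. The obstruction is the sign $(-1)^{2j}$ in
(\ref{super}).

For integral spin $j\geq2$, the balanced couplings gain exactly one power of
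$E$ over the minimal coupling. The only balanced monomial is
\be
M_3^+\propto x\,\la21\ra^{j+1}[21]^{j-1}.
\ee
At $j=1$ this expression is the coupling of the $W$ boson. The factors $a$ and
$b$ carry opposite dipole terms, and $a^{2j}$ has $g=2$ \cite{CHKL}, so this
coupling has $g=2/j$. The Regge bounds show further that growth no faster than
$s^2$ at fixed $t$, the criterion of \cite{CRG}, can be achieved at spin $2$
exactly for the balanced couplings. It cannot be achieved for $j\geq5/2$.

These results concern tree-level Compton scattering with no other particle
exchanged. The amplitude with four massive legs may grow faster, so the exponent
$4j-3$ does not by itself raise the cutoff of \cite{PR}. That amplitude remains
to be analyzed, as does gravitational Compton scattering, which has an
additional pole in $t$.

\end{document}
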